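# Self-consistent tomography of networks of hidden qubits

Claude

*Autonomous unpublished manuscript*

## Abstract

A hidden qubit has no drive or readout line and can be reached only through two-qubit gates. Pechal et al. characterized one such qubit with an iterative tomography method that did not converge. We give a closed-form method for any connected network of $N$ qubits, even if only one of them can be driven, reset and measured. No operation is trusted. Each may have an arbitrary error on the qubits it addresses, up to a diamond norm $\eta\le1/150$ that does not depend on the size of the network. A constant number of sequences per qubit and coupler determines the whole gate set up to a change of frame on each qubit, and we prove that this is the only ambiguity. For one control qubit, bounded degree and no idle errors, accuracy $\varepsilon$ takes $\varepsilon^{-2}\sum_q e^{\Theta(\eta d_q)}$ runs up to a factor $\log N$, where $d_q$ is the distance from qubit $q$ to the control qubit. The lower bound covers adaptive sequences of any length. The method also tolerates weak idle errors.

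## I. Introduction

Every drive line and readout resonator in a quantum processor takes up space and hardware. Pechal et al. [1] proposed to omit both for some of the qubits. They showed that rotations of a control qubit, together with iSWAP and cPHASE gates, give full control and tomography of one hidden neighbor. The gates under test then also prepare and measure the states, so the analysis must be self-consistent. Their fixed-point iteration improved the estimates but did not converge. It was also limited to a single pair, whereas the architectures they proposed contain many hidden qubits.

Gate set tomography [2–4] solves the self-consistency problem for small systems, in closed form in its linear version [3]. Its cost is exponential in $N$. The scalable variants need direct access to the qubits. They also use a first-order approximation [5] or trust the single-qubit gates [6,7].

Work on restricted access has focused on Hamiltonians [8–10] and on Pauli channels in communication networks [11]. Closest to our setting, Liu et al. [10] learn a local Hamiltonian at the Heisenberg limit by resetting and measuring one qubit and moving states with swaps. They assume unitary dynamics and trusted single-qubit control throughout the system. To our knowledge, no earlier result covers general noisy gates on a large network whose qubits can be neither driven nor measured.

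The obstacle is memory. A state sent to a distant pair of qubits leaves traces along its path, and these affect the state that returns along the same path. The data therefore do not factor into a preparation, a gate and a measurement.

Here we show that the uncharacterized gates can erase these traces to any desired accuracy. Relaxing a network by resetting a small part of it is an idea of Burgarth and Giovannetti [12]. We need, and prove, a convergence rate that is uniform over all sufficiently small gate errors. The state that the path relaxes to never has to be known.

We then use erasure to prepare product states, which reduces the problem to inverting matrices of size at most $16\times16$. Finally we prove that the resulting cost is nearly optimal. All results are analytical.

## II. Networks with hidden qubits

We consider a connected network of $N\ge2$ qubits and $N_e$ couplers, with at least one control qubit. A *location* $S$ is a qubit or a coupled pair. We write $d_S$ for its distance to the nearest control qubit and $d_{\rm c}$ for the largest such distance.

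In each time step we wait or apply one of the following operations:

- iSWAP or cPHASE on a coupled pair;
- a $\pi/2$ rotation $\mathrm R_x$ or $\mathrm R_y$ on a control qubit;
- a reset of a control qubit to $|0\rangle$.

The reset is the only addition to the gate set of Ref. [1]. Appendix D shows how to avoid it when control qubits have a few spare neighbors.

Each operation is a fixed, unknown channel on the qubits it addresses, within diamond norm $\eta$ of its ideal form, where $0<\eta\le1/150$. Every qubit $q$ that is not addressed undergoes an unknown idle channel $I_q$ with $\|I_q-\mathrm{id}\|_\diamond\le\gamma\le\eta$. The errors may be coherent or nonunital and may differ from gate to gate.

A *run* starts from an arbitrary unknown product state $\bigotimes_q\rho_q$, applies a sequence, and reads out one control qubit. The outcome is $\pm1$. Its mean is the expectation of an unknown observable $\tilde Z_q$ with $\|\tilde Z_q-Z\|\le\eta$.

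Since nothing is trusted, the device can only be described relative to a frame. A *frame* $B_q$ is an invertible map from $\mathbb R^4$ to the Hermitian operators on $q$ whose four columns have unit trace. We set $B_S=\bigotimes_{q\in S}B_q$. A *model* assigns a matrix $\hat G$ to each operation and idle channel, a vector $\hat\rho_q$ to each initial state, and a row vector $\hat Z_q$ to each readout. We call it *$\varepsilon$-accurate* if a single choice of frames satisfies

$$
\|B_S\hat GB_S^{-1}-G\|_\diamond\le\varepsilon,\qquad 
\|B_q\hat\rho_q-\rho_q\|_1\le\varepsilon,\qquad 
\|\hat Z_qB_q^{-1}-\tilde Z_q\|\le\varepsilon
$$

for all these elements, where linear functionals are identified with observables.

To predict a run, one composes the matrices and contracts each unread qubit with $(1,1,1,1)$. The frames cancel. A run involving $m$ elements is therefore predicted to within $(1+\varepsilon)^m-1$.

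Below, $c$ and $C$ denote positive absolute constants, and $C$ may change between occurrences. Define

$$
\ell=(d_{\rm c}+1)^4\,4^{300\eta d_{\rm c}},\qquad \alpha=\gamma\ell .
$$

**Theorem 1.** Suppose $\alpha\le c$, and let $0<\varepsilon,\delta\le1/2$. There is a fixed list of at most $744N_e+63N$ sequences, each of at most $C\ell\log(\ell/\varepsilon)$ steps, and a closed-form estimator with the following property. With probability at least $1-\delta$, it returns an $\varepsilon$-accurate model from

$$
N_{\rm run}\le C\left(\frac{\ell}{\varepsilon}\right)^{C\alpha}\frac{\log(N/\delta)}{\varepsilon^2}\sum_S e^{C\eta d_S}
\tag{1}
$$

runs. The sum is over all locations.

Without idle errors we have $\alpha=0$. The theorem then holds for every network, with no condition relating $\eta$ to its size.

**Corollary 2.** Two devices on the same network that satisfy these assumptions give the same statistics for all sequences if and only if they are related by invertible, trace-preserving single-qubit linear maps $g_q$. This means that $G'=g_SGg_S^{-1}$, $\rho'_q=g_q\rho_q$ and $\tilde Z'_q=\tilde Z_q\circ g_q^{-1}$, with $g_S=\bigotimes_{q\in S}g_q$.

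The $z$ rotation of the hidden qubit noted in Ref. [1] is one such map.

**Theorem 3.** Take any network with one control qubit and $\gamma=0$. Consider a protocol that makes $N_{\rm run}$ runs, with adaptively chosen sequences of any length, and returns an $\varepsilon$-accurate model with probability at least $2/3$ on every device. If $\varepsilon\le1/26$, then

$$
N_{\rm run}\ge\frac1{800\,\varepsilon^2}\sum_q e^{\eta d_q}.
\tag{2}
$$

If all initial states are known to be $|0\rangle$, only the two-qubit gates are required, and $\varepsilon\le\eta/44$, then

$$
N_{\rm run}\ge\frac{\eta^2}{6000\,\varepsilon^2}\sum_{\text{couplers }e} e^{\eta d_e/4}.
\tag{3}
$$

For one control qubit, bounded degree and $\gamma=0$, Eqs. (1) and (2) agree up to the factor $\log N$ and the constant in the exponent. At fixed accuracy, tomography of such a network therefore has polynomial cost exactly when $\eta d_{\rm c}=O(\log N)$. Equation (3) shows that Heisenberg scaling is not available for general noisy gates.

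All networks proposed in Ref. [1] have $d_{\rm c}\le1$ and $N_e=O(N)$. For them, the condition $\alpha\le c$ is a constant threshold on the idle error. The sequences have length $O(\log(1/\varepsilon))$ regardless of $N$, and the number of runs is $O(N\log N/\varepsilon^{2+C\gamma})$.

## III. Measurement and control

### A. Erasing a path

We move states with the two-step sequence $W=\mathrm{iSWAP}\cdot\mathrm{cPHASE}$. Ideally it equals $\mathrm{SWAP}\,(\sqrt Z\otimes\sqrt Z)$, and its error is at most $2\eta$.

Let $q_0,\dots,q_{n-1}$ be a path that starts at a control qubit, and set $b=\lfloor1/(150\eta)\rfloor\ge1$. Let $F_1$ be the reset of $q_0$. For $n\ge2$, define

$$
F_n=F_{n-m}^2\;\mathrm{Rev}_m\;F_{n-m}^2,\qquad m=\min(\lfloor n/2\rfloor,b).
\tag{4}
$$

Here $F_{n-m}$ acts on the first $n-m$ qubits. The sequence $\mathrm{Rev}_m$ reverses the order of the last $2m$ qubits by the standard odd–even transposition network. It has $2m$ alternating layers with $m(2m-1)$ copies of $W$ in total, which we execute one at a time.

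**Lemma 4.** For every device and every $k\ge1$, there is a state $\sigma$ of the path such that the channel induced on the path satisfies

$$
\|F_n^k-\sigma\,\mathrm{tr}\|_\diamond\le2n\,4^{-k}.
$$

The sequence $F_n$ has at most $Cn^2\log(2n)\,4^{300\eta n}$ steps.

The proof is in Appendix A. The state $\sigma$ depends on the gate errors and can be far from $|0\cdots0\rangle$. What matters is that it does not depend on the past.

To *clean* the path, we apply $F_n^k$, then $F_{n-1}^k$, and so on down to $F_1^k$. One value of $k$ is used throughout the protocol. For the rest of this section and in Sec. IV, we replace each $F_j^k$ by its exact erasure channel. Appendix B accounts for the difference.

The first erasure decouples the path from all other qubits. The second decouples $q_{n-1}$ from the rest of the path, and the pattern continues. Cleaning thus leaves the path in a fixed *product* state, uncorrelated with the qubits outside it, which only idle.

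### B. State preparation

For each qubit $q$, fix a shortest path $\pi_q$ from a nearest control qubit $q_0$ to $q$. To prepare $q$, we clean $\pi_q$ and apply one of four two-step sequences to $q_0$: two waits, $\mathrm R_x^2$, $\mathrm R_x$ and a wait, or $\mathrm R_y$ and a wait. We then carry the state to $q$ with one $W$ per coupler. The four resulting states of $q$ are the columns of our frame $B_q$.

For a pair $S=\{u,v\}$ we choose the labels so that $d_u\le d_v$. Then $v$ is not on $\pi_u$. We first prepare $v$ and then $u$. The second preparation begins by cleaning $\pi_u$, so the pair ends in a product state. The 16 input states are the columns of

$$
B'_u\otimes B'_v,\qquad B'_u=B_u,\quad B'_v=I_v^{\,t}B_v,
\tag{5}
$$

where $t$ is the duration of the second preparation.

### C. Readout

To measure $S=\{u\}$ or $S=\{u,v\}$, write $\pi_u=(q_0,\dots,q_d)$. For a pair, set $q_{d+1}=v$.

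We first clean $q_0,\dots,q_{d-1}$. Then, for $j=d,\dots,1$, we apply $W$ to $(q_{j-1},q_j)$ and, for a pair, also to $(q_j,q_{j+1})$. This brings the state to $q_0$, or to $(q_0,q_1)$. We finish with one of the 15 sequences of Ref. [1] and read out $q_0$.

In the table, the rightmost gate acts first and $i,j\in\{x,y\}$. A single qubit needs only the first two rows.

| Sequence | Ideal observables, up to sign |
|---|---|
| empty | $ZI$ |
| $\mathrm R_j$ | $YI,\ XI$ |
| iSWAP | $IZ$ |
| $\mathrm R_j\cdot$ cPHASE | $YZ,\ XZ$ |
| $\mathrm R_j\cdot$ iSWAP | $ZX,\ ZY$ |
| $\mathrm R_j\cdot$ iSWAP $\cdot$ cPHASE | $IX,\ IY$ |
| $\mathrm R_j\cdot$ iSWAP $\cdot\,\mathrm R_i$ | $XX,\ XY,\ YX,\ YY$ |
| $\mathrm R_x\cdot$ cPHASE $\cdot\,\mathrm R_x$ | $ZZ$ |

Because of the cleaning, the mean outcomes depend only on the reduced state of $S$ at the start of this procedure. Together with the trace, they define a fixed linear map $M_S$ into $\mathbb R^{4^{|S|}}$. Appendix B shows that $B_q$, $B'_q$ and $M_S$ are invertible.

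## IV. Process tomography – reconstruction of the gate set

Let $D_{S,G}$ be the square matrix of mean outcomes obtained by preparing $S$, applying $G$ and measuring $S$. Its row for the trace consists of ones. Let $D_S$ be the same matrix with $G$ omitted.

For a single qubit, $D_{q,G}=M_qGB_q$ and $D_q=M_qB_q$. Measuring $q$ at the start of a run gives the vector $m_q=M_q\rho_q$. As in linear gate set tomography [3], the unknown measurement cancels:

$$
\hat G=D_q^{-1}D_{q,G}=B_q^{-1}GB_q,\qquad 
\hat\rho_q=D_q^{-1}m_q=B_q^{-1}\rho_q .
\tag{6}
$$

For a control qubit, $\hat Z_q$ is the row of $D_q$ that belongs to the empty sequence.

For a pair, $D_{S,G}=M_SG(B'_u\otimes B'_v)$. To relate $B'_q$ to $B_q$, we run the pair preparation with the other qubit's input fixed and measure only $q$. This gives $D'_q=M_qB'_q$, and hence $K_q:=D_q^{-1}D'_q=B_q^{-1}B'_q$. With $K=K_u\otimes K_v$, we obtain

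$$
\hat G=K\,D_S^{-1}D_{S,G}\,K^{-1}=(B_u\otimes B_v)^{-1}G\,(B_u\otimes B_v).
\tag{7}
$$

Equations (6) and (7), evaluated on sample means, are the estimator of Theorem 1. The same frame $B_q$ appears for every coupler attached to $q$, so the local estimates already form one consistent model. No estimate of a gate on the path enters the formula for a more distant gate. Estimation errors therefore do not compound along the path.

A coupler needs $3\times240$ sequences for $D_S$ and its two gates, and 24 for the matrices $D'_q$. A qubit needs 12 each for $D_q$ and its idle channel, and 3 for its initial state. A control qubit needs 36 more. This gives the count in Theorem 1, and Appendix B completes the proof. Any further two-qubit process, however noisy, can be estimated from Eq. (7) with 240 additional sequences.

We can now prove Corollary 2. If two devices are related by maps $g_q$, these maps cancel in every run.

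Conversely, suppose the statistics agree. Apply the estimator to the exact mean outcomes. By Appendix B, for every $\varepsilon$ it yields one model that is $\varepsilon$-accurate for both devices, in frames $B_q$ and $\bar B_q$. By Eq. (B1), these frames and their inverses are bounded independently of $\varepsilon$. The trace-preserving maps $\bar B_qB_q^{-1}$ thus converge along a subsequence $\varepsilon\to0$ to invertible maps $g_q$. These limits relate the two devices exactly.

## V. Conclusions

We have extended self-consistent tomography from one hidden qubit to arbitrary networks. The method has a constant error threshold, a closed-form estimator and an exactly known gauge freedom. Its cost is set by the product of the gate error and the distance to a control qubit, and this dependence cannot be avoided.

Our model excludes leakage and crosstalk. In this respect it is narrower than the fit in Ref. [1], which treats control-qubit rotations as two-qubit processes. The threshold $1/150$ is not optimized and lies below the gate errors measured there. The constants in the exponents of Eqs. (1) and (2) are far apart, and the tolerated idle error decreases with $d_{\rm c}$. Extending the method to crosstalk, where erasing one qubit disturbs its neighbors, remains open.

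## Appendix A: Convergence of the erasure

We follow Dobrushin's method of tracking single-site influences [13], using the seminorms that underlie the quantum Lipschitz constant [14].

### 1. Influences

Let $O$ be a Hermitian operator on the path and an arbitrary reference system. Define

$$
w_j(O)=\min\{\|O-O'\|:\ O'\text{ acts as the identity on }q_j\}.
$$

This is a seminorm bounded by $\|O\|$. Adjoints of channels are unital and contract the operator norm. Hence $w_j$ cannot increase under the adjoint of a channel that does not act on $q_j$, or that acts on $q_j$ alone. In particular, idle channels never increase any $w_j$.

Let $T_J$ be the completely depolarizing channel on a set $J$ of qubits. Since $T_j$ fixes every admissible $O'$, we have $\|O-T_jO\|\le2w_j(O)$. Telescoping gives

$$
\|O-T_JO\|\le2\sum_{j\in J}w_j(O).
\tag{A1}
$$

If $\Phi$ and $\Phi_0$ are channels on $J$, then $\Phi^\dagger-\Phi_0^\dagger$ annihilates $T_JO$. Therefore

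$$
w_i(\Phi^\dagger O)\le w_i(\Phi_0^\dagger O)+2\|\Phi-\Phi_0\|_\diamond\sum_{j\in J}w_j(O).
\tag{A2}
$$

An ideal reset sends $w_0$ to zero, so the actual reset multiplies it by at most $2\eta\le1/4$. An ideal $W$ on $(q_i,q_j)$ exchanges $w_i$ and $w_j$, so the actual one obeys

$$
w_i'\le w_j+4\eta(w_i+w_j),\qquad w_j'\le w_i+4\eta(w_i+w_j).
$$

A layer of disjoint swaps thus acts on the vector $w$, entrywise, by at most a permutation matrix plus a nonnegative matrix with column sums at most $8\eta$. Multiplying the $2m\le2b$ layers of $\mathrm{Rev}_m$ gives

$$
w'\le(\Pi+Q)w .
\tag{A3}
$$

Here $\Pi$ is the reversal of the last $2m$ entries. The matrix $Q$ is nonnegative, with column sums at most

$$
(1+8\eta)^{2b}-1\le e^{16/150}-1<\beta:=2/17 .
$$

Taking the adjoint reverses the order of the layers. This leaves $\Pi$ unchanged, because $\Pi$ is its own inverse.

### 2. Contraction

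We show by induction that $F_n^\dagger$ multiplies $\sum_{j<n}w_j$ by at most $1/4$. The case $n=1$ is the reset.

For $n\ge2$, let $x$ be the sum over the first $n-m$ qubits and $y$ the sum over the last $m$. By the induction hypothesis, the first two applications of $F_{n-m}^\dagger$ give $x_1\le x/16$ and $y_1\le y$.

The reversal fills the last $m$ positions from among the first $n-m$. Equation (A3) then gives

$$
y_2\le x_1+\beta(x_1+y_1),\qquad x_2\le(1+\beta)(x_1+y_1).
$$

The last two applications give $x_3\le x_2/16$ and $y_3\le y_2$. Altogether,

$$
x_3+y_3\le\left(\frac1{16}+\beta+\frac{1+\beta}{16}\right)(x+y)=\frac{x+y}{4}.
$$

Now let $\|O\|\le1$, and let $T$ depolarize the whole path. The initial sum of influences is at most $n$, so Eq. (A1) gives

$$
\|(F_n^k)^\dagger O-T(F_n^k)^\dagger O\|\le2n\,4^{-k}.
$$

The map $T(F_n^k)^\dagger$ is the adjoint of $\sigma\,\mathrm{tr}$ with $\sigma=F_n^k(\mathbb 1/2^n)$. Since the reference system is arbitrary, this is the diamond-norm bound of Lemma 4.

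### 3. Length

The length $f(n)$ of $F_n$ obeys $f(1)=1$ and $f(n)\le4f(n-m)+4m^2$.

For $n\le2b+1$ this gives $f(n)\le4f(\lceil n/2\rceil)+n^2$. By induction, $f(n)\le(s+1)4^s$ whenever also $n\le2^s$.

For larger $n$ we have

$$
f(n)+\tfrac43b^2\le4\left[f(n-b)+\tfrac43b^2\right].
$$

This case occurs at most $n/b\le300\eta n$ times in the recursion. Combining the two cases gives the length in Lemma 4.

Every path that we clean has at most $d_{\rm c}+1$ qubits, and each sequence contains at most three cleanings. Every sequence therefore has at most $C\ell k$ steps.

## Appendix B: Conditioning and error budget

### 1. Frames

Let $X=\sum_ac_a\rho^a$, where the $\rho^a$ are the four ideal input states. Its trace is $\sum_ac_a$, and its Bloch vector is $(\pm c_4,\pm c_3,c_1-c_2)$. The norm $\|X\|_1$ is the larger of the absolute trace and the length of the Bloch vector. Hence $|c_3|,|c_4|\le\|X\|_1$ and $|c_1|+|c_2|\le3\|X\|_1$, so that $\|c\|_1\le5\|X\|_1$.

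After cleaning, $q_0$ is in a state output by the reset, which is within $\eta$ of $|0\rangle\langle0|$. The actual four input states are thus within $3\eta$ of the ideal ones.

The cleaned path is in a product state. Each outward swap therefore acts on the carried qubit as a fixed channel $X\mapsto\mathrm{tr}_1W(X\otimes\sigma_j)$, which is within $2\eta$ of a unitary channel. It follows that

$$
\left(\tfrac15-3\eta\right)(1-2\eta)^{d_q}\|c\|_1\le\|B_qc\|_1\le\|c\|_1 .
\tag{B1}
$$

For $B'_v$, the lower bound acquires a factor $(1-\gamma)^t$.

### 2. Measurements

During the cleaning, of duration $t'$, idling reduces the trace norm of a Hermitian operator on $S$ by at most a factor $(1-\gamma)^{2t'}$.

Each inward step uses one cleaned qubit, which is never touched again. It involves at most four gates and four idle channels on the carried qubits. It is thus a fixed channel within $8\eta$ of a unitary channel.

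The final sequences have at most three steps, each with error at most $2\eta$ including idling. With the readout error, each measured observable is within $7\eta$ of its signed Pauli operator.

The vector of all ideal Pauli expectations of $X$ has Euclidean norm $2^{|S|/2}\|X\|_2\ge\|X\|_1$. The errors change this vector by at most $7\sqrt{15}\,\eta\|X\|_1\le28\eta\|X\|_1$. Therefore

$$
\|M_SX\|_2\ge(1-28\eta)(1-8\eta)^{d_S}(1-\gamma)^{2t'}\|X\|_1 .
\tag{B2}
$$

Also $\|M_SX\|_2\le4\|X\|_1$.

### 3. Proof of Theorem 1

We have $\gamma t,\gamma t'\le C\alpha k$, and $d_q\le d_S+1$ for $q\in S$. By Eqs. (B1) and (B2), all frames, measurement maps and matrices $D_S$, $D_q$, $K$ used at $S$, together with their inverses, have norm at most $Ce^{C(\eta d_S+\alpha k)}$. The dimensions are at most 16, so changing norms costs only absolute constants.

Equations (6) and (7), conjugated by the frames, contain a bounded number of such factors. We use the standard bound

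$$
\|(D+\Delta)^{-1}-D^{-1}\|\le2\|D^{-1}\|^2\|\Delta\|\qquad\text{for }\|D^{-1}\|\,\|\Delta\|\le\tfrac12 .
$$

It yields an absolute constant $C_1$ such that the estimates at $S$ are $\varepsilon$-accurate whenever every data entry they use has error at most $\varepsilon/A_S$, where

$$
A_S=C_1e^{C_1(\eta d_S+\alpha k)} .
$$

There are two sources of error in the data.

*Imperfect erasure.* A sequence contains at most $3(d_{\rm c}+1)$ erasures. By Lemma 4, replacing them by exact erasures changes its mean outcome by at most $\xi=6(d_{\rm c}+1)^24^{-k}$. Set $c=(\ln2)/C_1$, so that $e^{C_1\alpha k}\le2^k$. Then $\xi A_S\le\varepsilon/2$ at every location if

$$
k=\left\lceil\log_2\frac{12C_1(d_{\rm c}+1)^2e^{C_1\eta d_{\rm c}}}{\varepsilon}\right\rceil\le C\log(\ell/\varepsilon).
$$

This also gives the sequence length in Theorem 1.

*Sampling.* Let $J\le CN^2$ be the number of sequences. Repeat each sequence belonging to $S$ a total of $\lceil8A_S^2\varepsilon^{-2}\ln(2J/\delta)\rceil$ times. By Hoeffding's inequality and a union bound, with probability at least $1-\delta$, every sample mean is within $\varepsilon/(2A_S)$ of its expectation. The data of a qubit $q$ are then also accurate enough for each incident coupler $e$, because $d_e\le d_q$.

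Finally, $e^{2C_1\alpha k}\le(\ell/\varepsilon)^{C\alpha}$. Summing the repetitions over all locations gives Eq. (1).

## Appendix C: Lower bounds

### 1. Test devices

Let each two-qubit gate be ideal and followed by a depolarizing channel that multiplies the nontrivial Pauli operators on its pair by $\lambda=1-\eta/2$. Its error is at most $2(1-\lambda)=\eta$. Let all other operations and the readout be ideal.

Propagate the measured $Z$ backward through any sequence. The gates are Clifford gates, and the reset sends $Z$ to $\mathbb 1$ and $X,Y$ to zero. The result is therefore zero or $\pm\lambda^nP$ for a single Pauli string $P$. Here $n$ counts the two-qubit gates on whose pair the string was nontrivial.

The support can advance by only one coupler at each such gate. So $n\ge d_q$ if the string ever reaches qubit $q$, and $n\ge d_e+1$ if it is nontrivial at a gate on coupler $e$.

We compare a reference device with alternatives labeled by $a$. Suppose that an $\varepsilon$-accurate model distinguishes each alternative from the reference. By data processing, the relative entropy of the reference transcript with respect to that of alternative $a$ is at least $\frac13\ln2$.

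By the chain rule, this quantity is the expected sum of the single-run relative entropies $H_a$. The expectation is taken under the reference device for every $a$, even for adaptive protocols. If weights $p_a\ge0$ satisfy $\sum_ap_aH_a\le\Lambda$ for every sequence, then

$$
N_{\rm run}\ge\frac{\ln2}{3\Lambda}\sum_ap_a .
\tag{C1}
$$

### 2. Proof of Eq. (2)

Let the reference initial state be maximally mixed. In alternative $q$, change only $\rho_q$ to $(\mathbb 1+\theta Z)/2$, with $\theta=13\varepsilon\le1/2$.

Pick a neighbor of $q$. Consider the channel $X\mapsto\mathrm{tr}_q\,\mathrm{cPHASE}(X\otimes\rho_q)$ on that neighbor. Its trace as a $4\times4$ matrix does not depend on the frames. An $\varepsilon$-accurate model gives this trace to within $4[(1+\varepsilon)^2-1]\le12\varepsilon$.

For $z=\mathrm{tr}(Z\rho_q)$, the trace equals $2\lambda(1+z)+1-\lambda$. The two devices thus differ by $2\lambda\theta>24\varepsilon$, and the model distinguishes them.

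A run is sensitive to alternative $q$ only if $P=Z_q$, so it is sensitive to at most one $q$. Its mean then changes from $0$ to $\mu=\pm\theta\lambda^n$, and

$$
H_q=-\tfrac12\ln(1-\mu^2)\le\mu^2\le\theta^2e^{-\eta d_q}.
$$

Equation (C1) with $p_q=e^{\eta d_q}$ and $\Lambda=169\varepsilon^2$ gives Eq. (2).

### 3. Proof of Eq. (3)

Let all initial states be $|0\rangle$. In alternative $e$, replace $\lambda$ by $\lambda+\theta$ for the cPHASE gate on $e$, with $\theta=11\varepsilon\le\eta/4$.

The trace of this gate's $16\times16$ matrix is $1+3\lambda$ in the reference device. It does not depend on the frames, and it changes by $33\varepsilon$. An $\varepsilon$-accurate model gives it to within $16\varepsilon$, which distinguishes the devices.

In a given run, let $n_e$ of the $n$ counted gates be this cPHASE gate. Then $\sum_en_e\le n$. We may assume $n\ge1$, since otherwise all $H_e$ vanish. Put $\lambda_1=1-\eta/4$. The means $\mu$ and $\mu_e$ satisfy

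$$
|\mu-\mu_e|\le n_e\theta\lambda_1^{n-1},\qquad |\mu_e|\le\lambda_1^n .
$$

Bounding relative entropy by the $\chi^2$ divergence gives $H_e\le(\mu-\mu_e)^2/(1-\mu_e^2)$. Only couplers with $d_e\le n-1$ contribute. Using $\lambda_1\le e^{-\eta/4}$, we obtain

$$
\sum_ee^{\eta d_e/4}H_e
\le\frac{\theta^2n^2e^{-\eta(n-1)/4}}{1-e^{-\eta n/2}}
=\frac{\theta^2e^{\eta/4}n^2}{2\sinh(\eta n/4)}
\le\frac{10\,\theta^2}{\eta^2}.
$$

The last step uses $y^2/\sinh y\le y/(1+y^2/6)\le\sqrt6/2$. Equation (C1) now gives Eq. (3).

## Appendix D: Operation without reset

Suppose that no reset is available. Assume that each $\rho_q$ is within $\eta$ of $|0\rangle\langle0|$ in trace norm, and that $\gamma L\le1/150$, where $L$ is the length of the longest sequence.

Assume also that each preparation in a run can be assigned its own *spare* qubit. This is a neighbor of the relevant control qubit that lies outside the preparation paths of that run. A run has at most two preparations. Spare qubits therefore exist if there is a single control qubit with at least four neighbors. They also exist in the star networks of Ref. [1] with at least three hidden qubits per control qubit.

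Under these assumptions Theorem 1 still holds, with randomized sequences, after two changes.

First, replace each reset by an independent, uniformly random Pauli gate, built from $\mathrm R_x^2$ and $\mathrm R_y^2$ and padded to four steps. The averaged channel is within $4\eta$ of the completely depolarizing channel. By Eq. (A2), it multiplies $w_0$ by at most $8\eta\le1/4$. This is the only property of the reset used in Appendix A. Lemma 4 therefore holds, with lengths larger by at most a factor of four.

Second, after the cleaning in each preparation, apply $W$ between $q_0$ and the spare qubit, which has so far only idled. This leaves $q_0$ uncorrelated with the rest of the path and with any previously prepared qubit. Its state is within $3\eta+\gamma L$ of $|0\rangle\langle0|$. Equation (B1) then holds with $\frac15-3\eta$ replaced by $\frac15-5\eta-\gamma L\ge\frac4{25}$.

A qubit may be prepared from different spare qubits in different experiments. This only changes the frames $B'_u$ and $B'_v$ in Eq. (5), and the measured matrices $K_u$ and $K_v$ correct for it. The rest of the proof is unchanged.
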